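\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\B{{\mathbb B}}
\DeclareMathOperator{\supp}{supp}

\title[Lebesgue points in the complex Sobolev space]
{A short proof of the Lebesgue point theorem for the complex Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vigny and Vu proved that the non-Lebesgue points of a function $\varphi$ in the
complex Sobolev space $W^*(U)$ form a pluripolar set. We deduce this from one
integration by parts for plurisubharmonic envelopes, applied to $\sin\varphi$,
and from the Poincar\'e inequality. The proof does not use the quasi-continuity
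of $\varphi$, the plurifine topology, or a plurisubharmonic bound for
$|\varphi|$.
\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2020}: 32U05, 32U20, 46E35.

\section{Introduction}

Let $U\subset\C^k$ be open and bounded. We write
$d^c:=\frac{i}{2\pi}(\bar\partial-\partial)$ and $\omega:=\frac12dd^c|z|^2$, and
we denote by $\|T\|_U:=\int_UT\wedge\omega^{k-1}$ the mass of a positive
$(1,1)$-current $T$. A real function $\varphi\in W^{1,2}(U)$ belongs to the
\emph{complex Sobolev space} $W^*(U)$ if
\begin{equation}\label{eq-def}
d\varphi\wedge d^c\varphi\le T
\end{equation}
for some closed positive $(1,1)$-current $T$ with $\|T\|_U<\infty$. This space
comes from the work of Dinh and Sibony in complex dynamics \cite{DS06}.

Its natural exceptional sets are the \emph{pluripolar} ones, that is, the subsets
of $\{\psi=-\infty\}$ with $\psi$ plurisubharmonic (psh). Fix a smooth, compactly
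supported radial function $\rho$ of integral $1$, and let
$\varphi_\epsilon:=\varphi*\rho_\epsilon$, where
$\rho_\epsilon(z):=\epsilon^{-2k}\rho(z/\epsilon)$. A \emph{representative} of
$\varphi$ is a Borel function $\varphi'$ such that, for some sequence
$\epsilon_n\to0$, we have $\varphi_{\epsilon_n}\to\varphi'$ outside a pluripolar
set. Representatives exist and are quasi-continuous for the Bedford--Taylor
capacity, by work of Vigny \cite[Theorem 22]{Vig07} and of Dinh, Marinescu and Vu
\cite[Theorem 2.10]{DMV23}. We will not need either fact.

Let $M_rf(x)$ be the mean of a function $f$ over the ball $B(x,r)$ with respect
to Lebesgue measure. We call $x$ a \emph{Lebesgue point} of $f$ if
$M_r\big(|f-f(x)|\big)(x)\to0$ as $r\to0$. The purpose of this note is to give a
short proof of the following theorem of Vigny and Vu \cite[Theorem 1.1]{VV23}.

\begin{theorem}\label{th-main}
Let $\varphi\in W^*(U)$. Then $\varphi$ has a representative. For any
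representative $\varphi'$, there is a pluripolar set outside which every
$x\in U$ is a Lebesgue point of $\varphi'$ and satisfies
$\lim_{\epsilon\to0}\varphi_\epsilon(x)=\varphi'(x)$.
\end{theorem}

Lebesgue points are preserved by changes of coordinates. So, as in \cite{VV23},
the theorem passes to manifolds.

\begin{corollary}
If a function on a complex manifold belongs to $W^*$ in a chart around each
point, then the non-Lebesgue points of any of its representatives form a locally
pluripolar set.
\end{corollary}

The earlier proofs have three stages. One shows that $\varphi$ is
quasi-continuous, and one deduces that it is plurifinely continuous outside a
pluripolar set. This is enough for bounded $\varphi$, see
\cite[Corollary 25]{Vig07}. For unbounded $\varphi$, one then constructs locally
a psh function $u$ with $|\varphi|\le-u$. Vigny and Vu do this, even for
$|\varphi|^\alpha$ with $1\le\alpha<2$, by inductive estimates of
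Monge--Amp\`ere integrals and a series of extremal functions. Nguyen \cite{Ng26}
recently simplified the argument by deriving the psh bound from an
Alexander--Taylor inequality for the functional capacity of $W^*$.

The proof below bypasses all three stages, and does not reprove those
intermediate results. It rests on two observations. The first is that a bounded
function in $W^*$ can be squeezed between two differences of psh functions, with
a gap that is small for a given Monge--Amp\`ere measure. Let $\B:=B(0,1)$ and
$2\B:=B(0,2)$. Throughout, ``a.e.''\ refers to Lebesgue measure.

\begin{theorem}\label{th-squeeze}
Let $f\in W^*(2\B)$ with $|f|\le1$, and let $K\subset\B$ be compact. There is a
constant $C$ with the following property. For every psh function $v$ on $2\B$
with $0\le v\le1$ and every $t\in(0,1]$, there are bounded psh functions
$u^+,u^-$ on $\B$ such that
\begin{equation}\label{eq-squeeze}
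\frac{u^+-v}{t}\le f\le\frac{v-u^-}{t}\quad\text{a.e.\ on }\B
\end{equation}
and
\begin{equation}\label{eq-gap}
\int_K\frac{2v-u^+-u^-}{t}\,(dd^cv)^k\le Ct.
\end{equation}
\end{theorem}

The means of a psh function converge at every point. It follows at once that the
means of $f$ converge outside a pluripolar set.

The second observation is that the single bounded function $f=\sin\varphi$
controls $\varphi$. Outside a pluripolar set, the mean oscillation of $\varphi$
on $B(x,r)$ tends to $0$, so $\sin\big(M_r\varphi(x)\big)$ converges together
with $M_rf(x)$. As $M_r\varphi(x)$ is continuous in $r$, it must then have a
finite limit.

Two ideas are borrowed. The functions $u^\pm$ are built from the psh envelopes of
$v\pm tf$. Such envelopes and their orthogonality relation are the tools of
Berman and Boucksom's differentiability theorem \cite[Theorem B]{BB10}.
Lemma~\ref{le-energy} is a version of the main step of that theorem, with a
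constant that does not depend on the modulus of continuity of $f$. The
integration by parts in its proof is of a standard kind, compare \cite{BBGZ13}.
The bound \eqref{eq-osc} for the mean oscillation is the one Vigny used to show
that $W^*\subset\mathrm{BMO}$ \cite[Proposition 6]{Vig07}.

Section~\ref{sec-bounds} contains the proof of Theorem~\ref{th-squeeze}, and
Section~\ref{sec-proof} that of Theorem~\ref{th-main}.

\section{Two-sided bounds for bounded functions in $W^*$}\label{sec-bounds}

We use four classical facts of pluripotential theory, see \cite{BT82},
\cite[Chapter III, \S3]{Dem} and \cite{Kli91}.

\begin{itemize}
\item[(P1)] If $u_0,\dots,u_k$ are bounded psh functions, the measure
$u_0\,dd^cu_1\wedge\dots\wedge dd^cu_k$ is weakly continuous along uniformly
bounded decreasing sequences of the $u_j$.

\item[(P2)] (Chern--Levine--Nirenberg inequality.) If $L\subset\B$ is compact,
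$T$ is a closed positive $(1,1)$-form on $\B$ and the $u_j$ are bounded psh
functions on $\B$, then
\[
\int_LT\wedge dd^cu_1\wedge\dots\wedge dd^cu_{k-1}
\le C_L\|T\|_\B\prod_j\|u_j\|_\infty .
\]

\item[(P3)] (Balayage, \cite[\S9]{BT82}.) A bounded continuous function $h$ on
$\B$ has a largest psh minorant $P(h)$, and $(dd^cP(h))^k=0$ on the open set
$\{P(h)<h\}$.

\item[(P4)] A Borel set $E\subset\B$ is pluripolar if it has zero capacity in
$2\B$, that is, if $\int_E(dd^cv)^k=0$ for all psh $v$ on $2\B$ with
$0\le v\le1$. A countable union of locally pluripolar sets in $\C^k$ is
pluripolar.
\end{itemize}

In this section the kernel $\rho$ is chosen non-negative and supported in $\B$.
We fix a smooth function $0\le\chi\le1$ with compact support in $\B$ and equal to
$1$ on $K$.

\subsection{Energy estimate}

\begin{lemma}\label{le-energy}
Let $f$ and $v$ be smooth on $\B$, with $|f|\le1$, $v$ psh and $0\le v\le1$.
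Suppose that $df\wedge d^cf\le T$ for a smooth closed positive $(1,1)$-form $T$.
Then for $-1\le t\le1$,
\[
\int\chi^2\big(v+tf-P(v+tf)\big)(dd^cv)^k\le C_\chi\big(1+\|T\|_\B\big)\,t^2,
\]
where $C_\chi$ depends only on $\chi$ and $k$.
\end{lemma}

\begin{proof}
Put $u:=P(v+tf)$ and $g:=v+tf-u$. Since $v-|t|$ is a psh minorant of $v+tf$, we
have $0\le g\le2|t|$ and $|u|\le2$. Consider the closed positive current
\[
S:=\sum_{j=0}^{k-1}(dd^cu)^j\wedge(dd^cv)^{k-1-j}.
\]
We have $(dd^cv)^k-(dd^cu)^k=dd^c(v-u)\wedge S$, and $g\,(dd^cu)^k=0$ by (P3).
Hence
\begin{equation}\label{eq-orth}
\int\chi^2g\,(dd^cv)^k=\int\chi^2g\,dd^c(g-tf)\wedge S.
\end{equation}

For smooth real $1$-forms $a,b$ with compact support, set
$\langle a,b\rangle:=\int a\wedge\frac{i}{2\pi}(b^{0,1}-b^{1,0})\wedge S$. This
is a positive semi-definite symmetric form, so its seminorm satisfies
$4\langle a,b\rangle\le\|a+b\|^2$. If $G$ is smooth near $\supp\chi$ and
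$0\le G\le2|t|$, then Stokes' formula gives
\begin{align*}
\int\chi^2G\,dd^c(G-tf)\wedge S
&=\big\langle\chi\,dG+2G\,d\chi,\ t\chi\,df-\chi\,dG\big\rangle\\
&\le\tfrac14\|t\chi\,df+2G\,d\chi\|^2
\le\tfrac12t^2\|\chi\,df\|^2+8t^2\|d\chi\|^2 .
\end{align*}
Keeping $S$ fixed, take $G=g_\epsilon=(v+tf)_\epsilon-u_\epsilon$ and let
$\epsilon\to0$. Near $\supp\chi$, the function $(v+tf)_\epsilon$ tends to $v+tf$
in $\mathcal C^2$ and $u_\epsilon$ decreases to $u$. So by (P1) the left-hand
side tends to the integral in \eqref{eq-orth}, and
\[
\int\chi^2g\,(dd^cv)^k
\le t^2\int_{\supp\chi}\big(\tfrac12T+8\,d\chi\wedge d^c\chi\big)\wedge S.
\]
As $d\chi\wedge d^c\chi$ is bounded by a multiple of $\omega$, the lemma follows
from (P2).
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{th-squeeze}]
Let $T$ be a closed positive current of finite mass on $2\B$ with
$df\wedge d^cf\le T$. Let $f_n,v_n,T_n$ be the convolutions of $f,v,T$ with
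$\rho_{1/n}$, restricted to $\B$. Then $|f_n|\le1$ and $f_n\to f$ a.e., the psh
functions $0\le v_n\le1$ decrease to $v$, and $\|T_n\|_\B\le\|T\|_{2\B}$.
Moreover $df_n\wedge d^cf_n\le T_n$, because the Cauchy--Schwarz inequality gives
$|Df_n|^2\le|Df|^2*\rho_{1/n}$ for every $D=\sum\xi_j\,\partial/\partial z_j$
with $\xi\in\C^k$.

Put $u_n^\pm:=P(v_n\pm tf_n)$. Apply Lemma~\ref{le-energy} with $t$ and with $-t$
and add. The terms $\pm tf_n$ cancel, and we get
\begin{equation}\label{eq-n}
\int\chi^2\,(2v_n-u_n^+-u_n^-)\,(dd^cv_n)^k\le Ct^2,
\qquad C:=2C_\chi\big(1+\|T\|_{2\B}\big).
\end{equation}

Let $w_m^\pm$ be the upper semicontinuous regularization of
$\sup_{n\ge m}u_n^\pm$. It is psh, it equals this supremum a.e.\
\cite[Chapter I, \S5]{Dem}, and $|w_m^\pm|\le2$. As $m\to\infty$, it therefore
decreases to a bounded psh function $u^\pm$ such that
\[
u^\pm=\limsup_{n\to\infty}u_n^\pm\le v\pm tf\quad\text{a.e.}
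\]
This is \eqref{eq-squeeze}.

For $n\ge m$ we have $w_m^\pm\ge u_n^\pm$ everywhere, so \eqref{eq-n} remains
true with $w_m^\pm$ in place of $u_n^\pm$. Let $n\to\infty$ using (P1), and then
$m\to\infty$ using dominated convergence. This gives
\[
\int\chi^2\,(2v-u^+-u^-)\,(dd^cv)^k\le Ct^2 .
\]
The inequality $u^++u^-\le2v$ between psh functions holds a.e., hence everywhere.
So the integrand is non-negative, and \eqref{eq-gap} follows.
\end{proof}

\section{Proof of Theorem \ref{th-main}}\label{sec-proof}

We begin with the means of a bounded function.

\begin{proposition}\label{pro-bounded}
If $f\in W^*(2\B)$ and $|f|\le1$, then $\lim_{r\to0}M_rf(x)$ exists for all
$x\in\B$ outside a pluripolar set.
\end{proposition}

\begin{proof}
Let $\overline f$ and $\underline f$ be the upper and lower limits of $M_rf$ on
$\B$ as $r\to0$. They are Borel functions, since $M_rf(x)$ is continuous in
$(x,r)$. Take $K,v,t$ and $u^\pm$ as in Theorem~\ref{th-squeeze}. Every psh
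function $w$ satisfies $M_rw(x)\to w(x)$ at every point $x$. So averaging
\eqref{eq-squeeze} over $B(x,r)$ and letting $r\to0$ gives
\[
\frac{u^+-v}{t}\le\underline f\le\overline f\le\frac{v-u^-}{t}
\quad\text{\emph{everywhere} on }\B.
\]
By \eqref{eq-gap}, $\int_K(\overline f-\underline f)(dd^cv)^k\le Ct$. Letting
$t\to0$, we see that this integral is zero. Since $K$ and $v$ are arbitrary, the
set $\{\underline f<\overline f\}$ is pluripolar by (P4).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-main}]
We claim that for each $x\in U$ outside a pluripolar set there is a real number
$\ell(x)$ with
\begin{equation}\label{eq-leb}
\lim_{r\to0}M_r\big(|\varphi-\ell(x)|\big)(x)=0 .
\end{equation}
The set $U$ is covered by countably many balls whose doubles lie in $U$. By (P4),
after a translation and a dilation, we may assume that $U=2\B$ and consider only
$x\in\B$. Write the current in \eqref{eq-def} as $T=dd^c\psi$ with $\psi$ psh.
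The function $f:=\sin\varphi$ belongs to $W^*(2\B)$, because
$df\wedge d^cf=\cos^2\varphi\,d\varphi\wedge d^c\varphi\le T$. By
Proposition~\ref{pro-bounded}, for $x\in\B$ outside a pluripolar set we have
$\psi(x)>-\infty$ and $M_rf(x)$ has a limit $\sigma$ as $r\to0$. Fix such an $x$,
and put
\[
a(r):=M_r\varphi(x),\qquad\theta(r):=M_r\big(|\varphi-a(r)|\big)(x).
\]

The Poincar\'e inequality on $B(x,r)$ and \eqref{eq-def} give
\begin{equation}\label{eq-osc}
\theta(r)^2
\le c_k\,r^{2-2k}\int_{B(x,r)}d\varphi\wedge d^c\varphi\wedge\omega^{k-1}
\le c_k\,r^{2-2k}\,\|T\|_{B(x,r)},
\end{equation}
where $c_k$ depends only on $k$. As $r\to0$, the right-hand side tends to a
multiple of the Lelong number of $\psi$ at $x$, which is zero because
$\psi(x)>-\infty$. Thus $\theta(r)\to0$. The sine is $1$-Lipschitz, so
\[
|M_rf(x)-\sin a(r)|\le\theta(r),
\]
and hence $\sin a(r)\to\sigma$.

Let $\delta>0$. Since $a$ is continuous, for small $r_0$ the interval
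$a\big((0,r_0)\big)$ lies in one connected component of
$\{s\in\R:|\sin s-\sigma|<\delta\}$. The lengths of these components tend to $0$
uniformly as $\delta\to0$. By Cauchy's criterion, $a(r)$ has a finite limit
$\ell(x)$. The mean in \eqref{eq-leb} is at most $\theta(r)+|a(r)-\ell(x)|$,
which proves the claim.

Return to the original $U$. If $\supp\rho\subset B(0,R)$, then at every point
where \eqref{eq-leb} holds,
\[
|\varphi_\epsilon(x)-\ell(x)|
\le C_\rho\,M_{R\epsilon}\big(|\varphi-\ell(x)|\big)(x)\longrightarrow0
\quad\text{as }\epsilon\to0 .
\]
So the function equal to $\lim_n\varphi_{1/n}$ where this limit exists in $\R$,
and to $0$ elsewhere, is a representative of $\varphi$. Moreover, any
representative $\varphi'$ equals $\ell$ outside a pluripolar set, by its
definition. Since $\varphi'=\varphi$ a.e., each point at which \eqref{eq-leb}
holds and $\varphi'(x)=\ell(x)$ is a Lebesgue point of $\varphi'$, and
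$\varphi_\epsilon(x)\to\varphi'(x)$ there.
\end{proof}

\begin{remark}
Proposition~\ref{pro-bounded} also follows from the bounded case treated in
\cite{Vig07}. For a reader who grants that result, the argument with
$\sin\varphi$ is the whole proof of Theorem~\ref{th-main}.
Section~\ref{sec-bounds} makes the proof independent of all earlier results on
$W^*$.
\end{remark}

\end{document}
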